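\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DL}{D_{\mathrm L}}
\newcommand{\DR}{D_{\mathrm R}}

\title[The classification of special matchings]{A short proof of the classification of special matchings in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli and Marietti classified the special matchings of the lower Bruhat intervals of an arbitrary Coxeter group in terms of right and left systems. We give a short proof of their theorem that uses only textbook properties of Coxeter groups. In particular, it does not depend on the structure theorem of Brenti, Caselli and Marietti that underlies the earlier proofs.
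\end{abstract}

\maketitle

\section{Introduction}

The Bruhat order of a Coxeter system $(W,S)$ is defined through the group law, yet much of Coxeter group theory, and of Kazhdan--Lusztig theory in particular, can be recovered from the order alone. One way to do this is to replace multiplication by a generator with an order-theoretic substitute. A \emph{special matching} of a poset $P$ is an involution $M$ of $P$ such that
\begin{enumerate}
\item $u\lhd M(u)$ or $M(u)\lhd u$ for every $u\in P$;
\item $M(u)\le M(v)$ whenever $u\lhd v$ and $M(u)\ne v$.
\end{enumerate}
Here $\lhd$ is the covering relation. A special matching of $w\in W$ is a special matching of the Bruhat interval $[e,w]$.

The notion is due to Brenti \cite{Bre} and, in an equivalent form, to du Cloux \cite{dC}. It led to the combinatorial invariance of the Kazhdan--Lusztig polynomials of lower intervals \cite{BCM,Del}, and later of their parabolic analogues \cite{Mar}. Caselli and Marietti \cite[Theorem 5.9]{CM1} determined all special matchings of any element of any Coxeter group: they are the maps associated with certain quadruples, called right and left systems. The proof that every special matching has this form starts from the structure theorem \cite[Theorem 7.6]{BCM} and from several of the lemmas leading to it. The proof of the converse tracks parabolic decompositions through a case analysis. In \cite{CM2} the same authors gave a more compact, self-dual form of the classification, again deriving its completeness from the earlier results. For arbitrary intervals in type $A$, see \cite{CM3,CM4}.

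We prove the theorem of \cite{CM1} from scratch, using two observations. First, the map $u\mapsto\max\{u,M(u)\}$ inserts at most one letter in a reduced word, and it commutes with the projection onto any dihedral parabolic subgroup containing $M(e)$. The projection therefore tells us which letter is inserted, and where (Lemma \ref{insertion}). This replaces the structure theorem. Second, the matching of a system is the extension of a dihedral matching that is equivariant for a left and a right parabolic subgroup. That this extension is well defined is a check on generators, and that it is special then follows from the Subword Property (Theorem \ref{extension}).

Several intermediate statements are known, and only their proofs are new. Versions of Propositions \ref{split}, \ref{one} and \ref{commute} are in \cite[\S\S5--7]{BCM}, \cite{Del} and \cite[\S3]{CM1}. The idea of finding forbidden elements by inserting a letter in the first element where $M$ differs from a multiplication comes from \cite{BCM,Del}. Lemma \ref{unique} and the outline of its proof are those of \cite[Lemma 5.2]{BCM} and \cite{Del}. The idea of computing the matching from a noncanonical factorization is in \cite[Theorem 5.7]{CM1} and \cite{CM2}, where the factorization is length-additive and subject to further conditions. None of these results is assumed below.

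\section{Notation and preliminary facts}

Our notation is that of \cite{BB}. We write $\ell$ for the length, $\DL(u)$ and $\DR(u)$ for the descent sets, and $m_{s,t}$ for the order of $st$. For $s\in S$, let $C_s=\{r\in S: rs=sr\}$, $\lambda_s(u)=su$ and $\rho_s(u)=us$. Inversion preserves the Bruhat order, so every statement has a \emph{mirror image} in which left and right are exchanged.

We use the following facts about words without mention \cite[\S\S1.4, 2.2, 3.3]{BB}.
\begin{itemize}
\item (Deletion) From a nonreduced word one can delete two letters without changing the product.
\item (Subword Property) Fix a reduced word for $v$. The elements $u\le v$ are the products of its subwords, and each of them is represented by a reduced subword.
\item (Word Property) A word is reduced if and only if braid moves cannot produce two equal adjacent letters in it. Any two reduced words for an element are linked by braid moves.
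\end{itemize}
An element with only one reduced word is identified with that word.

For $I\subseteq S$, each $u\in W$ has length-additive factorizations $u=u^I\cdot u_I={}_Iu\cdot{}^Iu$, with $u_I,{}_Iu\in W_I$. Here $u^I$ lies in the set $W^I$ of elements with no right descent in $I$, and ${}^Iu$ lies in the mirror set ${}^IW$. The maps $u\mapsto u^I$ and $u\mapsto{}^Iu$ are order preserving \cite[\S\S2.4, 2.5]{BB}. Given $J\subseteq S$, $s\in J$, $t\in S\setminus J$ and $H=\{s,t\}$, we obtain a length-additive factorization $u=u_1u_2u_3$ by setting
\begin{equation}\label{fact}
u_1=(u^J)^H,\qquad u_2=(u^J)_H\cdot{}_{\{s\}}(u_J),\qquad u_3={}^{\{s\}}(u_J).
\end{equation}

We also need the standard description of double cosets; see \cite[Proposition 2.23 and Lemma 2.25]{AB}.

\begin{pro}\label{double}
Let $A,B\subseteq S$. Each double coset $W_AxW_B$ has a unique shortest element $d$, and $x=adb$ for some $a\in W_A$ and $b\in W_B$ with $\ell(x)=\ell(a)+\ell(d)+\ell(b)$. The group $W_A\cap dW_Bd^{-1}$ is generated by $A\cap dBd^{-1}$.
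\end{pro}

Let $H=\{s,t\}$ with $s\ne t$. For $0<n<m_{s,t}$, the group $W_H$ has exactly two elements of length $n$, each with only one reduced word, and each above all shorter elements of $W_H$. The \emph{trace} of a word is obtained by erasing the letters outside $H$ and then replacing each run of equal letters by a single letter. By the Subword Property, $[e,u]\cap W_H$ has a maximum $\pi_H(u)$, which can be read from any reduced word for $u$. It is the trace if the trace has fewer than $m_{s,t}$ letters, and the longest element of $W_H$ otherwise.

It is convenient to consider special matchings of arbitrary lower ideals of $W$. By the Lifting Property \cite[Proposition 2.2.7]{BB}, $\lambda_r$ and $\rho_r$ are special matchings of $W$. Given a special matching $M$, we put
\[
u^+=\max\{u,M(u)\},\qquad u^-=\min\{u,M(u)\}.
\]
Thus every reduced word for $u^+$ is a reduced word for $u$ with at most one letter inserted.

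\begin{lem}\label{basic}
Let $M$ be a special matching of a lower ideal $P$, and let $s=M(e)$.
\begin{enumerate}
\item If $u\le v$ in $P$, then $u^+\le v^+$ and $u^-\le v^-$.
\item If $H=\{s,t\}$, then $M$ preserves $P\cap W_H$, and $\pi_H(u^+)=\pi_H(u)^+$ for all $u\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume $u\lhd v$. Then either $M(u)=v$, or both $u\le v$ and $M(u)\le M(v)$, and the claim is clear.

If $r\ne s$ is a generator with $r\le u^+$, then $r=r^-\le u$ by (1). Hence $M$ preserves $P\cap W_H$, and (1) gives $\pi_H(u)^+\le\pi_H(u^+)$. Conversely, let $z=\pi_H(u^+)$. Then $z^-\le u$, so $z^-\le\pi_H(u)$ and $z\le(z^-)^+\le\pi_H(u)^+$.
\end{proof}

In particular, $M(r)\in\{rs,sr\}$ for every generator $r\in P$.

\begin{lem}\label{unique}
Let $M$ and $M'$ be special matchings of lower ideals $P$ and $P'$, with $M(e)=M'(e)=s$. If they agree on $P\cap P'\cap W_{\{s,r\}}$ for all $r\in S$, then they agree on $P\cap P'$.
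\end{lem}

\begin{proof}
Let $u\in P\cap P'$ be a shortest element such that $z=M(u)$ and $z'=M'(u)$ differ. By minimality, both cover $u$. If $v\lhd z$ and $v\ne u$, then $M(v)<u$. So $M'$ also matches $M(v)$ with $v$, and $v\lhd z'$ by Lemma \ref{basic}(1). By symmetry, $z$ and $z'$ have the same coatoms.

We show that $z$ lies in a dihedral parabolic subgroup, a fact that goes back to \cite{Dy,Wat}. Take $a\in\DL(z)$ and $b\in\DL(z')$, and let $I=\{a,b\}$. By the Lifting Property, $bz'$ is the only coatom of $z'$ that does not have $b$ as a left descent. Hence $b\notin\DL(z)$, since otherwise $bz=bz'$. Suppose that $y={}^Iz$ has a right descent $c$. The coatom $zc$ does not have $b$ as a left descent, so $zc=bz'$ and ${}^Iz'=yc<y$. But $az\le z'$ gives $y\le{}^Iz'$, a contradiction. Therefore $z\in W_I$. Since $u\le z$ and $s=e^+\le z$, we have $u\in W_I$ and $s\in I$, against the hypothesis.
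\end{proof}

\section{Algebraic properties of special matchings}\label{necessity}

In this section $M$ is a special matching of $w$, $s=M(e)$, and every generator is $\le w$. The set $S$ is the disjoint union of $C_s$ and
\[
L=\{r\in S: M(r)=sr\ne rs\},\qquad R=\{r\in S: M(r)=rs\ne sr\}.
\]
We put $J=C_s\cup L$ and $K=C_s\cup R$. For $r\ne s$, we put $P_r=[e,w]\cap W_{\{s,r\}}$.

\begin{pro}\label{split}
If $l\in L$ and $r\in R$, then $lsr\not\le w$. Moreover, $w\in W_KW_J$, and hence $w^J\in W_K$.
\end{pro}

\begin{proof}
Suppose $lsr\le w$. The element $(lr)^+$ has length at most $3$ and lies above $sl$ and $rs$, so it is $rsl$. Then $(lsr)^+$ has length at most $4$ and lies above $lsr$ and $rsl$. This is impossible, since these two words have no common subword of length $2$.

Suppose that $u\le w$ is a shortest element outside $W_KW_J$. Then $\DL(u)\subseteq L$ and $\DR(u)\subseteq R$, so every reduced word for $u$ has the form $lc_1\cdots c_nr$ with $l\in L$ and $r\in R$. The element $c_1\cdots c_nr$ lies in $W_KW_J$ and has no right descent in $J$, so it lies in $W_K$. Likewise $lc_1\cdots c_n\in W_J$. Hence all the $c_i$ are in $C_s$, and none of them is $s$ by the first part. As $u^+\ge s$, a reduced word for $u^+$ is obtained by inserting $s$ in such a word. But $u^+\ge sl$ and $u^+\ge rs$, so this $s$ has to come before $l$ and after $r$, which is absurd.
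\end{proof}

Now fix a generator $t\ne s$, and let $H=\{s,t\}$ and $m=m_{s,t}$. We say that $g\in P_t\setminus\{e\}$ \emph{grows on the left} if $M(g)=\gamma g$ for some $\gamma\in H$ with $\ell(g)<\ell(\gamma g)<m$. Growing on the right is the mirror notion. The next two lemmas will also be used in their mirror forms.

\begin{lem}\label{insertion}
Suppose that $g$ grows on the left, with $M(g)=\gamma g$. Let $u\le w$ satisfy $\pi_H(u)=g$.
\begin{enumerate}
\item If $y\le u$ and $\DL(y)\subseteq H$, then $\gamma y\le w$.
\item If $\DL(u)\subseteq H$, then $u^+=\gamma u$, and $y={}^Hu$ satisfies $y^+\in W_Hy$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a reduced word for $u^+$. By Lemma \ref{basic}(2), its trace is $\gamma g$. Deleting a suitable letter leaves a reduced word for $u$, whose trace is $g$. The trace becomes shorter by exactly one letter and no longer begins with $\gamma$, so the deleted letter is the first letter of the word that belongs to $H$. Thus our word is $p\gamma q$, where $p$ has no letter in $H$ and $pq$ is a reduced word for $u$.

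In (1), a reduced subword of $pq$ representing $y$ lies inside $q$, so $\gamma y\le u^+\le w$. In (2), $p$ is empty, so $u^+=\gamma u$. Applying $v\mapsto{}^Hv$ to $y\le y^+\le\gamma u$ gives ${}^H(y^+)=y$.
\end{proof}

We say that $M$ \emph{commutes with $\lambda_\gamma$ on $P_t$} if $M(\gamma x)=\gamma M(x)$ whenever $x$ and $\gamma x$ both lie in $P_t$. We use the same convention for $\rho_\gamma$, and for other lower ideals of $W_H$.

\begin{lem}\label{turn}
If $\gamma\in H$ and $M$ does not commute with $\lambda_\gamma$ on $P_t$, then some element beginning with $\gamma$ grows on the left.
\end{lem}

\begin{proof}
Let $x$ be a shortest element with $x,\gamma x\in P_t$ and $M(\gamma x)\ne\gamma M(x)$, and let $n=\ell(x)$. Then $x\lhd\gamma x\ne M(x)$. Also $x\lhd M(x)$: otherwise $\gamma M(x)\le\gamma x$, and minimality gives $M(\gamma M(x))=\gamma x$, against the choice of $x$. So $\gamma x$ and $M(x)$ are the two elements of $W_H$ of length $n+1$. Since $M$ is special, $M(x)<M(\gamma x)$. Hence $\gamma M(x)$ and $M(\gamma x)$ are the two elements of length $n+2$. It follows that $n+2<m$ and that $M(\gamma x)$ does not begin with $\gamma$. Thus $\gamma x$ grows on the left.
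\end{proof}

Call $t$ \emph{exceptional} if the restriction of $M$ to $P_t$ is neither $\lambda_s$ nor $\rho_s$. An exceptional generator lies in $L$ or in $R$, and by symmetry it suffices to study the second case.

So let $t\in R$ be exceptional. Let $x\in P_t$ be a shortest element with $M(x)\ne xs$, and let $k=\ell(x)$. By minimality, both $xs$ and $M(x)$ cover $x$. They are therefore the two elements of $W_H$ of length $k+1$, and $k+1<m$. Since $x\ne e,t$, we have $k\ge2$. Writing $H=\{\alpha,\beta\}$, where $\alpha$ is the first letter of $x$, we get
\[
x=\alpha\cdots t,\qquad M(x)=\beta x.
\]
Thus $x$ grows on the left, while its nonempty proper suffixes grow on the right. We keep this notation for the rest of the section.

\begin{lem}\label{forbidden}
Let $t\in R$ be exceptional.
\begin{enumerate}
\item If $r\in R\setminus\{t\}$, then $xr\not\le w$.
\item If $c\in C_s\setminus\{s\}$ does not commute with $t$, then $xsct\not\le w$.
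\item There is no $u\le w$ such that $\pi_H(u)=x$, $\DL(u)\subseteq H$, and $\pi_H({}^Hu)$ is a nonempty proper suffix of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $r$ does not commute with the letter $s$ of $x$, we have $\DL(xr)\subseteq H$. If $xr\le w$, then Lemma \ref{insertion}(2) gives $rs=r^+\in W_Hr$, which is false.

(2) Suppose $u=xsct\le w$. The reduced words for $u$ are $xsct$ and $xcst$. By Lemma \ref{insertion}(2) and its mirror image, $u^+$ lies above $(xc)^+=\beta xc$ and $(ct)^+=cts$, and each of these has only one reduced word. Now $\beta x$ is not a subword of $xs$. So, to create the subword $\beta xc$ by inserting one letter in $xsct$ or $xcst$, we must insert either a letter of $H$ before $c$, or a second $c$ at the very end. Neither insertion creates the subword $cts$.

(3) Let $y={}^Hu$. By Lemma \ref{insertion}(2), $y^+$ has a reduced word that ends with a reduced word for $y$, and the trace of this word ends with $t$. By Lemma \ref{basic}(2), however, this trace is $\pi_H(y)s$.
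\end{proof}

\begin{pro}\label{one}
At most one generator is exceptional.
\end{pro}

\begin{proof}
Suppose that $t\ne t'$ are exceptional, with $t\in R$. If $t'\in R$, we may assume that the last occurrence of $t$ or $t'$ in some reduced word for $w$ is a $t'$. Then $xt'\le w$, against Lemma \ref{forbidden}(1).

If $t'\in L$, let $x'\in P_{t'}$ be the mirror analogue of $x$. Then $x$ and $M(x)$ end with $t$, while $x'$ and $M(x')$ begin with $t'$. By Proposition \ref{split}, every element of $[e,w]$ has a reduced word in which all letters of $R$ precede all letters of $L$. In such a word, any occurrence of $x$ or $M(x)$ lies entirely before any occurrence of $x'$ or $M(x')$. Hence $u=xx'\le w$, and this product is reduced because $x\in W^J$ and $x'\in W_J$. Since $u^+$ lies above $M(x)$ and $M(x')$, we get $\ell(u^+)\ge\ell(u)+2$, a contradiction.
\end{proof}

\begin{pro}\label{commute}
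Let $t\in R$ be exceptional, and write $w=w_1w_2w_3$ as in \eqref{fact}.
\begin{enumerate}
\item $\alpha\not\le w_1$.
\item If $\beta\le w_1$, then $M$ commutes with $\lambda_\beta$ on $P_t$.
\item If $s\le w_3$, then $M$ commutes with $\rho_s$ on $P_t$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $I=K\setminus\{\alpha\}$, and write $w^J=ad$ with $a\in W_I$ and $d\in{}^IW$. Then $d\in W_K\cap W^J$, so $\DL(d)\subseteq\{\alpha\}$ and $\DR(d)\subseteq R$. Since $x\in W^J\cap{}^IW$, we have $x\le d$. It suffices to prove that $d\in W_H$, for then $w_1=a^H\in W_I$.

Suppose instead that $d=hy$ with $h\in W_H$ and $e\ne y\in{}^HW$. Then $h$ has only one reduced word, which begins with $\alpha$. Fix a reduced word for $y$, and let $r\in K\setminus H$ be its first letter. Since $r\notin\DL(d)$, some letter of $h$ does not commute with $r$.

Assume first that $\ell(h)<k$, and write $x=hx'$. Since $x\le d$, the word $x'$ is a subword of the word for $y$, and so $u=hrx'\le d$. The word $hrx'$ is reduced, and the only braid moves available shift $r$ past letters that commute with it. Hence $\pi_H(u)=x$ and $\DL(u)=\{\alpha\}$. Shifting $r$ as far to the right as possible, we find ${}^Hu=rx''$ for a suffix $x''$ of $x'$. By Lemma \ref{forbidden}(3), $x''=e$. Then $u=xr$ and $r$ commutes with $t$, so it does not commute with $s$. This contradicts Lemma \ref{forbidden}(1).

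Assume now that $\ell(h)\ge k$, so that $h$ begins with $x$. By Lemma \ref{forbidden}(1), no letter of $y$ lies in $R\setminus\{t\}$. So the word for $y$ ends with $t$, and $r$ commutes with $s$, hence not with $t$. If $s$ occurs in the word $hy$ after the initial $x$, then $xsrt\le d$, against Lemma \ref{forbidden}(2). Otherwise $\pi_H(d)=x$ and $\pi_H(y)=t$, against Lemma \ref{forbidden}(3).

(2) We use a reduced word for $w$ made of reduced words for $w_1$, $w_2$ and $w_3$. It has no $\alpha$ in $w_1$ and no letter of $R$ in $w_3$. Since $\beta\notin\DR(w_1)$, the last $\beta$ in $w_1$ is followed in $w_1$ by a letter $r\in K\setminus H$ that does not commute with $\beta$.

If the claim fails, Lemma \ref{turn} provides an element $g=\beta g'$ that begins with $\beta$ and grows on the left. The word $M(g)=\alpha g$ is a subword of $w_2w_3$, and at most its last letter comes from $w_3$. Hence $g'\le w_2$ and $u=\beta rg'\le w$. This product is reduced because $\beta r\in W^H$, so $\pi_H(u)=g$.

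If $r\in R$, then Lemma \ref{insertion}(1) with $y=\beta r$ gives $\alpha\beta r\le w$. This is impossible, since $r$ occurs only in $w_1$. If $r\in C_s$, then $\beta=t$ and $\alpha=s$. As $M$ exchanges $t$ and $ts$, the element $g$ begins with $tst$. Lemma \ref{insertion}(1) with $y=trst$ gives $strst\le w$. Both reduced words $strst$ and $stsrt$ of this element contain $srt$. This is again impossible, since an $r$ that follows an $s$ lies in $w_3$, where $t$ does not occur.

(3) Since $s\notin\DL(w_3)$, we have $ls\le w_3$ for some $l\in L$. If the claim fails, the mirror image of Lemma \ref{turn} provides an element $g=g's$ that ends with $s$ and grows on the right, so that $M(g)=gt$. Since $g'\in W^J$, we have $g'\le w^J$. Thus $u=g'ls\le w$ and $\pi_H(u)=g$. The mirror image of Lemma \ref{insertion}(1), with $y=ls$, gives $lst\le w$. This contradicts Proposition \ref{split}.
\end{proof}

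\section{Right and left systems}

We recall the definitions of \cite[\S4]{CM1}. For a quadruple $(J,s,t,M_{st})$ we write $H=\{s,t\}$ and use the factorization \eqref{fact}. As before, $P_r=[e,w]\cap W_{\{s,r\}}$.

\begin{defi}
A \emph{right system} for $w$ is a quadruple $\mathcal R=(J,s,t,M_{st})$ with the following properties.
\begin{enumerate}
\item[R1.] $s\in J\subseteq S$, $t\in S\setminus J$, and $M_{st}$ is a special matching of $P_t$ with $M_{st}(e)=s$ and $M_{st}(t)=ts$.
\item[R2.] For all $u\le w$, the element $M_{\mathcal R}(u):=u_1M_{st}(u_2)u_3$ is $\le w$.
\item[R3.] Every $r\in J$ with $r\le w^J$ commutes with $s$.
\item[R4.] If $\gamma\in H$ and $\gamma\le w_1$, then $M_{st}$ commutes with $\lambda_\gamma$ on $P_t$.
\item[R5.] If $s\le w_3$, then $M_{st}$ commutes with $\rho_s$ on $P_t$.
\end{enumerate}
For a map $M$, put $\widetilde M(u)=M(u^{-1})^{-1}$. A quadruple $\mathcal L=(J,s,t,M_{st})$ is a \emph{left system} for $w$ if $\mathcal R=(J,s,t,\widetilde M_{st})$ is a right system for $w^{-1}$. Its associated map is ${}_{\mathcal L}M=\widetilde M_{\mathcal R}$.
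\end{defi}

\begin{rem}\label{stable}
If $s\le w_3$, then $s\in\DR(\pi_H(w))$, so $P_t$ is stable under $\rho_s$. Similarly, if exactly one $\gamma\in H$ is $\le w_1$, then $P_t$ is stable under $\lambda_\gamma$. If both are, then R4 is equivalent to $M_{st}=\rho_s$, by induction on length. So our convention on commutation agrees with the more explicit form of R4 given in \cite{CM2}.
\end{rem}

The definition of $M_{\mathcal R}$ shows at once that, for $r\ne s$,
\begin{equation}\label{values}
M_{\mathcal R}|_{P_r}=
\begin{cases}
M_{st}&\text{if } r=t,\\
\lambda_s&\text{if } r\in J,\\
\rho_s&\text{otherwise.}
\end{cases}
\end{equation}

In the next theorem, the factorizations $axb$ are not required to be length-additive.

\begin{thm}\label{extension}
Let $H=\{s,t\}$, and let $N$ be a special matching of a lower ideal $Q$ of $W_H$, with $N(e)=s$. Let $A,B\subseteq S$ satisfy $A\cap B\subseteq C_s$. Assume that $N$ commutes with $\lambda_\gamma$ for all $\gamma\in A\cap H$, and that, for all $\gamma\in B\cap H$, the ideal $Q$ is stable under $\rho_\gamma$ and $N$ commutes with $\rho_\gamma$. Then
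\[
M(axb)=aN(x)b\qquad(a\in W_A,\ x\in Q,\ b\in W_B)
\]
defines a special matching of the lower ideal $X=W_AQW_B$.
\end{thm}

\begin{proof}
We first check that $M$ is well defined. Let $x\in Q$, and write $x=a_0db_0$ as in Proposition \ref{double}. All three factors lie in $W_H$, and $d\in Q$. Removing the letters of $a_0$ and $b_0$ one at a time gives $N(x)=a_0N(d)b_0$. So we need only compare factorizations with middle factor $d$; that is, we must show that $ad=db$ implies $aN(d)=N(d)b$. By Proposition \ref{double}, we may assume that $a\in A$ and $b\in B$.

If $a\in H$, then $b\in H$, and $aN(d)=N(ad)=N(db)=N(d)b$. If $a\notin H$, comparing the letters of $ad$ and $db$ gives $a=b\in A\cap B$, so $a$ commutes with $s$. If $d\in\{e,s\}$, then $N(d)\in\{e,s\}$ and we are done. Otherwise $ta\le da=ad$. As no $t$ precedes $a$ in the word $ad$, the generator $a$ commutes with $t$ as well, and hence with $N(d)$.

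Thus $M$ is a well-defined involution of $X$. By deletion, every element of $X$ has a length-additive factorization $axb$, and so $X$ is a lower ideal. The elements $v$ and $M(v)$ differ by a reflection, because $x$ and $N(x)$ do, so they are comparable. Suppose $v<M(v)$, and take a length-additive factorization $v=axb$. Then
\[
\ell(v)<\ell(M(v))\le\ell(a)+\ell(N(x))+\ell(b)\le\ell(v)+1.
\]
Hence $v\lhd M(v)$, and the factorization $M(v)=aN(x)b$ is length-additive too. Consequently, every $v\in X$ has a factorization $axb$ such that both $axb$ and $aN(x)b$ are length-additive.

Take such a factorization, and let $u\lhd v$ with $u\ne M(v)$. Deleting a letter gives $u=a'x'b'$ with $a'\le a$ and $b'\le b$, where either $x'=x$, or $x'\lhd x$ and $x'\ne N(x)$. In both cases $N(x')\le N(x)$. Therefore $M(u)=a'N(x')b'\le aN(x)b=M(v)$.
\end{proof}

\begin{cor}\label{system}
If $\mathcal R=(J,s,t,M_{st})$ satisfies {\rm R1}, {\rm R3}, {\rm R4} and {\rm R5}, then $M_{\mathcal R}$ is the restriction to $[e,w]$ of a special matching of a lower ideal containing $[e,w]$.
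\end{cor}

\begin{proof}
Let $A=\{r\in S:r\le w_1\}$. Let $B=J$ if $s\le w_3$, and $B=J\setminus\{s\}$ otherwise. By R3--R5 and Remark \ref{stable}, Theorem \ref{extension} applies with $Q=P_t$ and $N=M_{st}$. It remains to see that $u_1\in W_A$, $u_2\in P_t$ and $u_3\in W_B$ for every $u\le w$. The first two claims hold because $u_1\le w_1$ and $u_2\le w$. For the third, suppose $s\le u_3$. Then $ls\le u_3\le w$ for some $l\in J\setminus C_s$. By R3, the letter $l$ occurs in the word $w_1w_2w_3$ only inside $w_3$. Hence $s\le w_3$ and $B=J$.
\end{proof}

\section{The classification theorem}

Generators that are not $\le w$ have no effect on $[e,w]$, so we discard them. We also leave aside the trivial cases $\ell(w)\le1$, in which there is no generator $t$ as in R1.

\begin{thm}[{\cite[Theorem 5.9]{CM1}}]\label{main}
Let $(W,S)$ be a Coxeter system, and let $w\in W$ satisfy $\ell(w)\ge2$ and $r\le w$ for all $r\in S$.
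\begin{enumerate}
\item The map associated with a right or left system for $w$ is a special matching of $w$.
\item Every special matching of $w$ is associated with a right or left system for $w$.
\item Two right systems $\mathcal R=(J,s,t,M_{st})$ and $\mathcal R'=(J',s',t',M'_{s't'})$ satisfy $M_{\mathcal R}=M_{\mathcal R'}$ if and only if $s=s'$, $J\cup C_s=J'\cup C_s$, and one of the following holds:
\begin{itemize}
\item $M_{st}=\rho_s$ on $P_t$ and $M'_{s't'}=\rho_s$ on $P_{t'}$;
\item $t=t'$ and $M_{st}=M'_{s't'}$.
\end{itemize}
\item A right system $\mathcal R=(J,s,t,M_{st})$ and a left system $\mathcal L=(K,s',t',M'_{s't'})$ satisfy $M_{\mathcal R}={}_{\mathcal L}M$ if and only if $s=s'$, $J\cap K\subseteq C_s$, $J\cup K\supseteq S\setminus C_s$, $M_{st}=\rho_s$ and $M'_{s't'}=\lambda_s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a right system this follows from Corollary \ref{system} and R2. The case of a left system is its mirror image.

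(2) Let $M$ be a special matching of $w$, and let $s$, $L$ and $R$ be as in Section \ref{necessity}. Choose a generator $t\ne s$ as follows: the exceptional one if it exists, otherwise one outside $C_s$ if possible, and otherwise any one. Replacing $M$ by $\widetilde M$ if necessary, we may assume $M(t)=ts$. Let
\[
\mathcal R=(J,s,t,M|_{P_t}),\qquad J=(C_s\cup L)\setminus\{t\}.
\]
Property R1 holds by Lemma \ref{basic}(2). Property R3 follows from Proposition \ref{split} if $t\in R$, and is trivial otherwise, since then $S=C_s$. Properties R4 and R5 follow from Proposition \ref{commute} if $t$ is exceptional, and are trivial otherwise, since then $M|_{P_t}=\rho_s$. By Proposition \ref{one} and \eqref{values}, the maps $M$ and $M_{\mathcal R}$ agree on every $P_r$. Corollary \ref{system} and Lemma \ref{unique} now give $M=M_{\mathcal R}$ on $[e,w]$. In particular, R2 holds.

(3) By Lemma \ref{unique}, the two matchings are equal if and only if $s=s'$ and they agree on every $P_r$. A generator $r\notin C_s$ is sent to $sr$ by $M_{\mathcal R}$ exactly when $r\in J$. So $s=s'$ and $J\cup C_s=J'\cup C_s$ are necessary, and we assume them. Since $\lambda_s=\rho_s$ on $P_r$ for $r\in C_s$, formula \eqref{values} shows that the matchings agree on $P_r$ for all $r\ne t,t'$. If $t=t'$, the remaining condition is $M_{st}=M'_{s't'}$. If $t\ne t'$, then $M_{\mathcal R'}=\rho_s$ on $P_t$ and $M_{\mathcal R}=\rho_s$ on $P_{t'}$, so the remaining condition is that $M_{st}$ and $M'_{s't'}$ are both $\rho_s$.

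(4) We argue in the same way, using also the mirror image of \eqref{values}. It is necessary that $s=s'$ and that each $r\notin C_s$ lie in exactly one of $J$ and $K$. Under these conditions the matchings agree on $P_r$ for all $r\ne t,t'$. If $t=t'$, then $t\notin J\cup K$, so $t\in C_s$ and $M_{st}=\rho_s=\lambda_s=M'_{s't'}$ automatically. If $t\ne t'$, then ${}_{\mathcal L}M=\rho_s$ on $P_t$ and $M_{\mathcal R}=\lambda_s$ on $P_{t'}$, which gives the last two conditions.
\end{proof}

\begin{rem}
In the arXiv versions of \cite{CM1,CM2}, the third condition of part (4) is printed as $J\cup K\subseteq S\setminus C_s$. This is a misprint, since $s\in J\cap C_s$. If one keeps the generators that are not $\le w$, then parts (1) and (2) are unchanged, and the conditions on $J$, $J'$ and $K$ in parts (3) and (4) must be read inside $\{r\in S:r\le w\}$.
\end{rem}

\end{document}
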